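\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Gr{{\mathbf G}}
\def\Z{\mathbb{Z}}
\def\H{\mathsf{H}}
\def\I{\mathsf{I}}
\def\J{\mathsf{J}}
\def\D{\mathsf{D}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{\bf Sums of dilates and a theorem of Bukh}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $|A+A|\le K|A|$ implies $|A+\la\cdot A|\le K^{(1+o(1))\log_2|\la|}|A|$ as $|\la|\to\infty$, uniformly in $K$ and in the finite subset $A$ of an abelian group. The constant $1$ is optimal. For sums of $k$ dilates we obtain the bound that Bukh asked for, up to a factor $\log k$ in the exponent. We also find the optimal constant in the corresponding entropy inequality.
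\end{abstract}

\section{Introduction}

Throughout, $\Gr$ is an abelian group and logarithms have base $2$. The {\it dilate} of a finite set $A\subseteq\Gr$ by an integer $\la$ is $\la\cdot A=\{\la a: a\in A\}$. A set with $|A+A|\le K|A|$ is expected to behave like a box of dimension $\log K$, and sums of dilates test this expectation. Indeed, if $A=\{1,\dots,N\}^d$ and $N\to\infty$, then
\begin{equation}\label{f:box}
 |A+A|\sim 2^d|A|\,,\qquad |A+\la\cdot A|\sim(1+|\la|)^d|A|\,.
\end{equation}
Two general upper bounds are the following theorems of Bukh \cite{Bukh} and of Schoen and Shkredov \cite{SS}. In both, $\la_1,\dots,\la_k$ are nonzero integers.

\begin{theorem}\label{t:Bukh}
If $|A+A|\le K|A|$, then
$$|\la_1\cdot A+\dots+\la_k\cdot A|\le K^{O(\sum_i\log(1+|\la_i|))}|A|\,.$$
\end{theorem}

\begin{theorem}\label{t:SS}
If $|A+A|\le K|A|$ and $K\ge2$, then
$$|\la_1\cdot A+\dots+\la_k\cdot A|\le e^{O((\log^8K)(k+\log\sum_i|\la_i|))}|A|\,.$$
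\end{theorem}

Put $\Lambda=\max_i|\la_i|$. The first bound is polynomial in $K$, but its exponent can be as large as $k\log\Lambda$. The second involves only $k+\log\Lambda$, but it is not polynomial in $K$. Bukh asked whether the exponent $O(k)$ suffices when $\Lambda\le 2^k$ (see \cite[Question 9]{BZ}), and Bush and Zhao \cite{BZ} obtained $O(k^2/\log k)$ in this case. Theorem \ref{t:SS} rests on Sanders' form of the Bogolyubov--Ruzsa lemma. Using Raghavan's recent bound in Freiman's theorem \cite{Raghavan} instead, one can replace $\log^8K$ by $\log K\log\log K$ for large $K$. The case $A+2\cdot A$ was studied by Hanson and Petridis \cite{HP}.

We show that boxes are asymptotically extremal among all sets in all abelian groups. Namely, if $|A+A|\le K|A|$ and $|\la|\ge2$, then
\begin{equation}\label{f:main}
 |A+\la\cdot A|\le K^{\log|\la|+O(\log^{2/3}|\la|)}|A|
\end{equation}
with an absolute implied constant. By (\ref{f:box}), the exponent cannot be smaller than $\log(1+|\la|)$. For $k$ dilates, Theorem \ref{t:main} gives the two exponents
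$$(1+\eps)\log\Lambda+O_\eps(k\log 2k)\qquad\mbox{and}\qquad O_\eps(k+\log^{1+\eps}2\Lambda)\,.$$
In Section \ref{s:entropy} we treat the analogous problem for Shannon entropy, where the optimal constant is $2$ and is approached by binomial distributions. Section \ref{s:application} contains an application to linear equations.

The Polynomial Freiman--Ruzsa Conjecture for general abelian groups would give the exponent $O(k+\log\Lambda)$, with an unspecified constant. We do not prove that conjecture. We obtain this consequence of it when $k\log k\le\log\Lambda$ and when $k\ge\log^{1+\eps}\Lambda$, but in between we lose a factor of at most $\log k$. In particular, in Bukh's question we get $O(k\log k)$ rather than $O(k)$.

The proof uses no structure theorem. Minimizing a penalized entropic doubling, and testing the minimizer on fibres, is the method of Gowers, Green, Manners and Tao \cite{GGMT}. Raghavan \cite{Raghavan} used it to control iterated sums in general groups. We apply it to the maximal coupling version of the doubling (see \cite{GMT} for this notion), and we expand the $\la_i$ in binary, as Bukh did. On its own, such a minimization controls only boundedly many doublings of scale at a bounded cost. The new point concerns the sums $E_0+2E_1+\dots+2^jE_j$ of independent copies of a random variable. Their entropy is concave in $j$, so the first few steps control all the others. Moreover, after one more copy is added, each of them is a sum of two coupled copies of the previous one. The second fact is the source of the constant $1$.

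\section{Notation}

All random variables take finitely many values, in $\Gr$ unless they are only used for conditioning. We write $\H$ for entropy, $\I$ for mutual information and $\D(\cdot\,\|\,\cdot)$ for Kullback--Leibler divergence. Summands are independent unless a joint distribution is specified. Thus $\H(X+Y)\ge\max\{\H(X),\H(Y)\}$. The sum of $n$ independent copies of $X$ is denoted by $X^{[n]}$, whereas $\la X$ is the dilate of $X$. We call $X$ {\it symmetric} if $-X$ has the same distribution. If $S$ is jointly distributed with $X$, then $X_s$ is $X$ conditioned on $S=s$.

For independent $Z$ and $N$ put
$$\J(Z;N)=\H(Z+N)-\H(N)=\I(Z;Z+N)\,.$$
We need two measures of doubling, both depending only on the distributions of $X$ and $Y$:
$$\delta(X,Y)=\H(X+Y)-\tfrac12\H(X)-\tfrac12\H(Y)\,,$$
$$\sigma(X,Y)=\max\,\H(X'+Y')-\tfrac12\H(X)-\tfrac12\H(Y)\,.$$
Here the maximum is over all couplings $(X',Y')$ of $X$ and $Y$. Both functions are symmetric in $X,Y$, and $0\le\delta\le\sigma$. Both are continuous in the distributions, as long as these are supported on fixed finite sets. For $\sigma$ this holds because a coupling can be adjusted to nearby marginals by moving a small amount of mass.

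For a random variable $E$ and $j\ge0$ we define the {\it binary sum}
$$C_j(E)=E_0+2E_1+\dots+2^jE_j\,,$$
where the $E_i$ are independent copies of $E$. Constants implied by $O(\cdot)$ and $\ll$ are absolute unless a subscript shows otherwise.

\section{Preliminaries}

We begin with standard properties of $\J$. The first inequality in (i) is due to Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{l:J}
{\rm (i)} $\J(Z;N+N')\le\J(Z;N)$, and $\J(\la Z;\la N)\le \J(Z;N)$ for every $\la\in\Z$.

{\rm (ii)} Let $Z_1,\dots,Z_n$ have an arbitrary joint distribution, and let $N_1,\dots,N_n$ be independent of each other and of $(Z_1,\dots,Z_n)$. Then
$$\H(Z_1+\dots+Z_n)\le\H(N_1+\dots+N_n)+\sum_{i=1}^n\J(Z_i;N_i)\,.$$

{\rm (iii)} $\J(Z;Z^{[2n]})\le\frac1n\big(\H(Z^{[2n]})-\H(Z^{[n]})\big)$.

{\rm (iv)} For every random variable $Q$ we have
$$\J(Z;N)\le\sum_z\mathbb{P}(Z=z)\,\D(z+N\,\|\,Q)\,,$$
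with equality if $Q$ is distributed as $Z+N$.
\end{lemma}
\begin{proof}
The quantities on the left in (i) equal $\I(Z;Z+N+N')$ and $\I(Z;\la(Z+N))$, so (i) is the data processing inequality. For (ii), write $\mathbf Z=(Z_1,\dots,Z_n)$. Then
\begin{align*}
\H\Big(\sum Z_i\Big)-\H\Big(\sum N_i\Big)&\le\I\Big(\mathbf Z;\sum(Z_i+N_i)\Big)\le\I\big(\mathbf Z;(Z_i+N_i)_{i\le n}\big)\\
&\le\sum\H(Z_i+N_i)-\sum\H(N_i)\,.
\end{align*}
Next, $\H(Z^{[2n]})-\H(Z^{[n]})$ is the sum of $\J(Z;Z^{[i]})$ over $n\le i<2n$, so (iii) follows from (i). Finally, the right side of (iv) equals $\J(Z;N)+\D(Z+N\,\|\,Q)$.
\end{proof}

The next two facts are due to Ruzsa. They are a special case of the entropic triangle inequality \cite{Ruzsa} and the covering lemma (see \cite{TV}).

\begin{lemma}\label{l:triangle}
If $V,V'$ are independent and identically distributed, then $\H(V-V')\le2\H(V+V')-\H(V)$.
\end{lemma}

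\begin{lemma}\label{l:covering}
For finite nonempty $A,B\subseteq\Gr$ there is a set $S$ such that $|S|\le|A+B|/|B|$ and $A\subseteq S+B-B$.
\end{lemma}

\section{Binary sums and stable pairs}

Our first lemma says that the entropy of a long binary sum is controlled by that of a short one.

\begin{lemma}\label{l:concave}
For every random variable $E$ and all integers $m\ge1$, $j\ge0$,
$$\H(C_j(E))-\H(E)\le\Big(1+\frac jm\Big)\big(\H(C_m(E))-\H(E)\big)\,.$$
\end{lemma}
\begin{proof}
Write $C_i=C_i(E)$, and for $i\ge1$ put $\rho_i=\H(C_i)-\H(C_{i-1})=\J(2^iE;C_{i-1})\ge0$. Since $C_i$ is distributed as $E+2C_{i-1}$, Lemma \ref{l:J}(i) gives
$$\rho_{i+1}=\J(2^{i+1}E;C_i)\le\J(2^{i+1}E;2C_{i-1})\le\J(2^iE;C_{i-1})=\rho_i\,.$$
Hence $\rho_1+\dots+\rho_j\le\max\{1,j/m\}(\rho_1+\dots+\rho_m)$.
\end{proof}

In turn, binary sums control arbitrary sums of dilates.

\begin{lemma}\label{l:absorb}
Let $N$ be symmetric. Let $Z_1,\dots,Z_\ell$ have an arbitrary joint distribution, with $\J(Z_i;N)\le\theta$ for each $i$. If $\mu_1,\dots,\mu_\ell$ are integers with $|\mu_i|<2^{j+1}$, then
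$$\H(\mu_1Z_1+\dots+\mu_\ell Z_\ell)\le\H(C_j(N^{[\ell]}))+\ell(j+1)\theta\,.$$
\end{lemma}
\begin{proof}
Write $\mu_i=\sum_{a=0}^j\eps_{i,a}2^a$ with $\eps_{i,a}\in\{0,\pm1\}$, and take independent copies $N_{i,a}$ of $N$. By Lemma \ref{l:J}(i) and the symmetry of $N$, we have $\J(\eps_{i,a}2^aZ_i;2^aN_{i,a})\le\theta$. The sum of all the $2^aN_{i,a}$ is distributed as $C_j(N^{[\ell]})$. Now apply Lemma \ref{l:J}(ii) to these $\ell(j+1)$ pairs.
\end{proof}

In the rest of this section $\Delta$ stands for either $\delta$ or $\sigma$. For $\Delta=\delta$, the next lemma is a case of the fibring inequality of \cite{GMT,GGMT}.

\begin{lemma}\label{l:fibring}
Let $X,Z$ be independent, let $Y,Z'$ be independent, and let $\mu\in\Z$. Put $S=Z+\mu X$ and $T=Z'+\mu Y$. Then there is a coupling $\pi$ of $S$ and $T$ such that
$$\Delta(S,T)+\sum_{s,t}\pi(s,t)\Delta(X_s,Y_t)\le\Delta(X,Y)+\Delta(Z,Z')\,.$$
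\end{lemma}
\begin{proof}
Suppose that $\Delta=\sigma$. Choose $(S,T)$ according to a coupling $\pi$ that attains $\sigma(S,T)$. Given $(S,T)=(s,t)$, choose $(X,Y)$ according to a coupling that attains $\sigma(X_s,Y_t)$. Put $Z=S-\mu X$ and $Z'=T-\mu Y$. Each of the pairs $(X,Z)$ and $(Y,Z')$ then has its original distribution. Since $S+T=(Z+Z')+\mu(X+Y)$, under this joint distribution we have
$$\H(X+Y)+\H(Z+Z')\ge\H(S+T,X+Y)\ge\H(S+T)+\H(X+Y\,|\,S,T)\,.$$
Subtract from this one half of each of the identities
$$\H(X)+\H(Z)=\H(S)+\H(X\,|\,S)\,,\qquad\H(Y)+\H(Z')=\H(T)+\H(Y\,|\,T)\,.$$
The left side becomes at most $\sigma(X,Y)+\sigma(Z,Z')$. The right side becomes $\sigma(S,T)+\sum\pi(s,t)\sigma(X_s,Y_t)$.

For $\Delta=\delta$, use independent couplings at both stages. Then $X,Z,Y,Z'$ are independent and the same computation applies.
\end{proof}

Let $\eta>0$. We say that a pair $(X,Y)$ is {\it $\eta$--stable for $\Delta$} if
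\begin{equation}\label{f:stable}
\sum_{s,t}\pi(s,t)\Delta(X_s,Y_t)\ge\Delta(X,Y)-\eta\big(\I(X;S)+\I(Y;T)\big)
\end{equation}
whenever $S$ is jointly distributed with $X$, $T$ is jointly distributed with $Y$, and $\pi$ is a coupling of $S$ and $T$. Part (ii) of the following lemma is the main step of the paper.

\begin{lemma}\label{l:growth}
Let $(X,Y)$ be $\eta$--stable for $\Delta$, with $\Delta(X,Y)\le L$. Put $V=X+Y$ and $U=V-V'$, where $V'$ is an independent copy of $V$.

{\rm (i)} We have $\H(U)\le\H(V)+2(1+2\eta)L$, and for every $i\ge0$
$$\H(U^{[2^{i+1}]})\le\H(U^{[2^i]})+(1+2\eta)^{i+3}L\,.$$

{\rm (ii)} If $\Delta=\sigma$ and $E=U^{[2^r]}$, then for every $m\ge1$
$$\H(C_m(E))\le\H(E)+(m+1)(1+2\eta)^{r+m+3}L\,.$$
\end{lemma}
\begin{proof}
Put $F(Z,Z')=\Delta(Z,Z')-\eta(\H(Z)+\H(Z'))$. For $Z$ independent of $X$ we have $\I(X;Z+\mu X)=\H(Z+\mu X)-\H(Z)$, and similarly for $Y$. Hence Lemma \ref{l:fibring} and (\ref{f:stable}) give
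$$F(Z+\mu X,Z'+\mu Y)\le F(Z,Z')$$
for all $Z,Z'$ and all $\mu\in\Z$. As $F$ is symmetric, also $F(Z+\mu Y,Z'+\mu X)\le F(Z,Z')$. The second inequality, with $\mu=1$ and with $Z,Z'$ distributed as $X,Y$, shows that $F(V,V)\le F(X,Y)$. The two inequalities together show that $F(W+\mu V,W+\mu V)\le F(W,W)$ for every $W$.

Call $W$ {\it admissible} if it is distributed as $V_0+\mu_1V_1+\dots+\mu_nV_n$, where the $V_i$ are independent copies of $V$ and $\mu_i\in\Z$. By induction, $F(W,W)\le F(X,Y)$ for every admissible $W$. In other words,
\begin{equation}\label{f:g}
0\le\Delta(W,W)\le g(W):=\Delta(X,Y)+\eta\big(2\H(W)-\H(X)-\H(Y)\big)\,.
\end{equation}
Suppose that $W$ is admissible and $W^+$ is a sum of two copies of $W$. The copies are to be independent if $\Delta=\delta$, and may be coupled arbitrarily if $\Delta=\sigma$. Then (\ref{f:g}) yields
\begin{equation}\label{f:step}
\H(W^+)\le\H(W)+g(W)\,,\qquad g(W^+)\le(1+2\eta)g(W)\,.
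\end{equation}

We have $g(V)=\Delta(X,Y)+2\eta\,\delta(X,Y)\le(1+2\eta)L$. By (\ref{f:step}) and Lemma \ref{l:triangle}, $\H(U)\le\H(V)+2g(V)$, and so $g(U)\le(1+4\eta)g(V)\le(1+2\eta)^3L$. All the variables $U^{[2^i]}$ are admissible. Thus (\ref{f:step}) gives $g(U^{[2^i]})\le(1+2\eta)^{i+3}L$, and (i) follows.

Now let $\Delta=\sigma$, and consider the admissible variables $W_i=C_i(E)+E$. Here $W_0$ is a sum of two independent copies of $E$. Further, let $C$ be a copy of $C_i(E)$ and let $E',E''$ be copies of $E$, all three independent. Then $W_{i+1}$ is distributed as
$$2C+E'+E''=(C+E')+(C+E'')\,,$$
which is a sum of two coupled copies of $W_i$. Therefore (\ref{f:step}) applies to each of the $m+1$ steps $E\to W_0\to\dots\to W_m$. Each step increases the entropy by at most $(1+2\eta)^mg(E)\le(1+2\eta)^{r+m+3}L$. Since $\H(C_m(E))\le\H(W_m)$, this proves (ii).
\end{proof}

\section{Sums of dilates of sets with small doubling}

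We first find one large subset all of whose sums of dilates are small.

\begin{proposition}\label{p:subset}
Let $A,B\subseteq\Gr$ be finite nonempty sets with $|A|=|B|$ and $|A+B|\le K|A|$. Let $\eta>0$, let $m\ge1$ be an integer, and let $\ell\ge1$ and $t\ge2$ be powers of two. Put $r=\log(\ell t)$ and $\kappa=(1+2\eta)^{r+m+3}$. Then there is a set $B_*\subseteq B$ with $|B_*|\ge\frac14K^{-2/\eta}|B|$ and the following property. For every integer $j\ge0$ and all integers $\mu_1,\dots,\mu_\ell$ with $|\mu_i|<2^{j+1}$,
$$|\mu_1\cdot B_*+\dots+\mu_\ell\cdot B_*|\le K^{\kappa R}|A|\,,$$
where
$$R=\Big(1+\frac1m\Big)j+m+r+4+\frac{4\ell(j+1)}t\,.$$
\end{proposition}
\begin{proof}
Put $L=\log K$ and $M=\kappa L$. Among all $X$ with values in $A$ and all $Y$ with values in $B$, choose a pair that minimizes
$$\sigma(X,Y)+\eta\big(\log|A|-\H(X)\big)+\eta\big(\log|B|-\H(Y)\big)\,.$$
All three terms are nonnegative, and for the uniform distributions their sum is at most $L$. Hence
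\begin{equation}\label{f:minimizer}
\sigma(X,Y)\le L\,,\qquad\H(Y)\ge\log|B|-L/\eta\,.
\end{equation}
Every conditioned pair $(X_s,Y_{s'})$ competes in the minimization, so
$$\sigma(X_s,Y_{s'})\ge\sigma(X,Y)-\eta\big(\H(X)-\H(X_s)+\H(Y)-\H(Y_{s'})\big)\,.$$
Averaging over $(s,s')$ shows that $(X,Y)$ is $\eta$--stable for $\sigma$.

Let $V$ and $U$ be as in Lemma \ref{l:growth}, and put $N=U^{[t]}$ and $E=N^{[\ell]}=U^{[2^r]}$. Note that $N$ is symmetric. Since $V$ takes values in $A+B$, we have $\H(V)\le\log|A|+L$. Lemma \ref{l:growth}(i) then gives $\H(E)\le\log|A|+(r+3)M$. Combining this with Lemma \ref{l:growth}(ii) and Lemma \ref{l:concave}, we get for all $j\ge0$
\begin{equation}\label{f:chain}
\H(C_j(E))\le\log|A|+\Big(\Big(1+\frac1m\Big)j+m+r+4\Big)M\,.
\end{equation}

The variable $Y$ is an independent summand of $U$. So, by Lemma \ref{l:J}(iii) and Lemma \ref{l:growth}(i),
$$\J(Y;N)\le\J(U;U^{[t]})\le\frac2t\big(\H(U^{[t]})-\H(U^{[t/2]})\big)\le\frac{2M}t\,.$$
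Let $B_*$ be the set of all $y$ in the support of $Y$ with $\D(y+N\,\|\,Y+N)\le4M/t$. By the equality case of Lemma \ref{l:J}(iv) and Markov's inequality, $p:=\mathbb{P}(Y\in B_*)\ge1/2$. Since
$$\H(Y)\le1+p\log|B_*|+(1-p)\log|B|\,,$$
it follows from (\ref{f:minimizer}) that $\log(|B|/|B_*|)\le2+2L/\eta$. This is the claimed lower bound for $|B_*|$.

By Lemma \ref{l:J}(iv) with $Q=Y+N$, every random variable $Z$ with values in $B_*$ satisfies $\J(Z;N)\le4M/t$. Fix one representation of each element of $\mu_1\cdot B_*+\dots+\mu_\ell\cdot B_*$, and pick an element uniformly at random. This defines jointly distributed $Z_1,\dots,Z_\ell$ with values in $B_*$ such that
$$\H(\mu_1Z_1+\dots+\mu_\ell Z_\ell)=\log|\mu_1\cdot B_*+\dots+\mu_\ell\cdot B_*|\,.$$
By Lemma \ref{l:absorb} and (\ref{f:chain}), the left side is at most $\log|A|+RM$.
\end{proof}

We can now prove the main result. Its hypothesis covers both $|A+A|\le K|A|$ and $|A-A|\le K|A|$.

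\begin{theorem}\label{t:main}
Let $A,B\subseteq\Gr$ be finite nonempty sets with $|A|=|B|$ and $|A+B|\le K|A|$. Let $\Lambda\ge1$, let $\la_1,\dots,\la_k$ be integers with $|\la_i|\le\Lambda$, and let $0<\eps\le1$. Then
$$|\la_1\cdot A+\dots+\la_k\cdot A|\le K^P|A|$$
holds both with
\begin{equation}\label{f:P1}
P=(1+\eps)\log\Lambda+O\big(k(\eps^{-2}+\eps^{-1}\log k)\big)
\end{equation}
and with
\begin{equation}\label{f:P2}
P=O\big(\eps^{-1}(k+\log^{1+\eps}2\Lambda)\big)\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $j=\lfloor\log\Lambda\rfloor$, and let $\ell$ be the least power of two with $\ell\ge2k$. Take $B_*$ from Proposition \ref{p:subset}, with $\eta,m,t$ to be chosen below. We have $|A+B_*|\le K|A|\le4K^{1+2/\eta}|B_*|$. By Lemma \ref{l:covering}, $A\subseteq S+B_*-B_*$ for some $S$ with $|S|\le4K^{1+2/\eta}$. Using the proposition with the coefficients $\la_1,-\la_1,\dots,\la_k,-\la_k,0,\dots,0$, we obtain
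$$|\la_1\cdot A+\dots+\la_k\cdot A|\le|S|^kK^{\kappa R}|A|\le4^kK^P|A|\,,$$
where
$$P=k(1+2/\eta)+\kappa R\,.$$
The number $P$ does not depend on the sets or on the group. Apply this bound to the Cartesian powers $A^n,B^n\subseteq\Gr^n$, take $n$th roots and let $n\to\infty$. This removes the factor $4^k$.

To get (\ref{f:P1}), let $m=\lceil6/\eps\rceil$, let $t$ be the least power of two with $t\ge24\ell/\eps$, and put $\eta=\eps/(8(r+m+3))$. Then $m+r\ll\eps^{-1}+\log k$ and $\kappa\le e^{\eps/4}\le1+\eps/3$. Consequently
$$\kappa R\le(1+\eps/3)^2j+O(m+r)\le(1+\eps)\log\Lambda+O(m+r)\,,$$
while $k(1+2/\eta)\ll k(m+r)/\eps$.

To get (\ref{f:P2}), we may add zero coefficients and so assume that $k\ge(j+1)^{1+\eps}$. It is then enough to show that $P\ll k/\eps$. Take $m=1$, $t=\ell$ and $\eta=\eps/12$. Then $r=2\log\ell$, so $\kappa\ll\ell^{6\eta}\ll k^{\eps/2}$ and $R\ll j+1+\log k$. Since $j+1\le k^{1/(1+\eps)}\le k^{1-\eps/2}$, we get $\kappa R\ll k$, as required.
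\end{proof}

The choice $\eps=(\log2\Lambda)^{-1/3}$ in (\ref{f:P1}) gives the following bound, which contains (\ref{f:main}).

\begin{corollary}\label{c:fixed}
Under the assumptions of Theorem \ref{t:main},
$$|\la_1\cdot A+\dots+\la_k\cdot A|\le K^{\log\Lambda+O_k(\log^{2/3}2\Lambda)}|A|\,.$$
\end{corollary}

\section{Sums of dilates of random variables}\label{s:entropy}

An entropy version of Theorem \ref{t:Bukh} was proved by Wu, Shamai and Verd\'u \cite{WSV}. The same tools as above give its asymptotically optimal form.

\begin{theorem}\label{t:entropy}
Let $X_1,X_2,\dots$ be independent copies of $X$, and suppose that $\H(X_1+X_2)\le\H(X)+L$. Let $\Lambda\ge1$, let $\la_1,\dots,\la_k$ be integers with $|\la_i|\le\Lambda$, and let $0<\eps\le1$. Then
$$\H(\la_1X_1+\dots+\la_kX_k)\le\H(X)+\Big((2+\eps)\log\Lambda+O\big(k(\eps^{-2}+\eps^{-1}\log k)\big)\Big)L\,.$$
\end{theorem}
\begin{proof}
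Let $j=\lfloor\log\Lambda\rfloor$ and $m=\lceil24/\eps\rceil$. Let $\ell$ and $t$ be the least powers of two with $\ell\ge k$ and $t\ge12\ell/\eps$. Put
$$r=\log(\ell t)\,,\qquad\eta=\frac{\eps}{10(r+2m+6)}\,,\qquad M=(1+2\eta)^{r+2m+6}L\,.$$
Then $m+r\ll\eps^{-1}+\log k$ and $M\le e^{\eps/5}L\le(1+\eps/4)L$.

Among all $Y,Y'$ with values in the support of $X$, choose a pair that minimizes
$$\delta(Y,Y')+2\eta\big(\delta(Y,X)+\delta(Y',X)\big)\,.$$
Comparison with the pair $(X,X)$ shows that $\delta(Y,Y')\le(1+2\eta)^2L$ and $\delta(Y,X)+\delta(Y',X)\ll L/\eta$. If $S$ is jointly distributed with $Y$, then $\H(Y+X\,|\,S)\le\H(Y+X)$, where $X$ is independent of $(Y,S)$. So the average of $\delta(Y_s,X)$ is at most $\delta(Y,X)+\frac12\I(Y;S)$. The same holds for $Y'$. Hence minimality implies that $(Y,Y')$ is $\eta$--stable for $\delta$.

Put $V=Y+Y'$, define $U$ as in Lemma \ref{l:growth}, and let $N=U^{[t]}$ and $E=N^{[\ell]}$. By Lemma \ref{l:growth}(i),
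\begin{equation}\label{f:doublings}
\H(U^{[2^{i+1}]})\le\H(U^{[2^i]})+M\qquad\mbox{for }0\le i\le r+2m+1\,.
\end{equation}
Both $\H(Y)-\H(X)$ and $\J(X;Y)$ are at most $2\delta(Y,X)$, and likewise for $Y'$. Thus $\H(V)\le\H(X)+O(L/\eta)$, and Lemma \ref{l:growth}(i) gives $\H(E)\le\H(X)+O(L/\eta)$.

Put $n=2^{m+1}$. The variable $C_m(E)$ is a sum of $n-1$ dependent copies of $E$. By Lemma \ref{l:J}(iii) and (\ref{f:doublings}), $\J(E;E^{[n]})\le2M/n$. So Lemma \ref{l:J}(ii) and (\ref{f:doublings}) give
$$\H(C_m(E))\le\H(E^{[n^2]})+2M\le\H(E)+(2m+4)M\,.$$
In the same way, $\J(Y;N)\le\J(U;N)\le2M/t$. Let $Y_1,\dots,Y_k$ be independent copies of $Y$. By Lemmas \ref{l:absorb} and \ref{l:concave},
\begin{align*}
\H\Big(\sum\la_iY_i\Big)&\le\H(E)+\Big(1+\frac jm\Big)(2m+4)M+\frac{2\ell(j+1)}tM\\
&\le\H(X)+(2+\eps/3)jM+O(L/\eta)\,.
\end{align*}
Finally, Lemma \ref{l:J}(i) and (ii) show that
$$\H\Big(\sum\la_iX_i\Big)\le\H\Big(\sum\la_iY_i\Big)+k\,\J(X;Y)\le\H\Big(\sum\la_iY_i\Big)+O(kL/\eta)\,.$$
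Since $(2+\eps/3)(1+\eps/4)\le2+\eps$ and $1/\eta\ll\eps^{-2}+\eps^{-1}\log k$, the theorem follows.
\end{proof}

The constant $2$ cannot be lowered. Let $X$ be binomial with parameters $n$ and $1/2$. By the local central limit theorem, $\H(X_1+\la X_2)-\H(X)\to\frac12\log(1+\la^2)$ as $n\to\infty$. For $\la=1$ this limit is $\frac12$.

\section{An application}\label{s:application}

A set with small doubling must contain many solutions of the equation
\begin{equation}\label{f:equation}
x-y=q(z-w)\,.
\end{equation}
We call a solution {\it trivial} if $z=w$. For large $q$, Corollary \ref{c:fixed} determines how small the sumset of a set with only trivial solutions can be.

\begin{theorem}\label{t:equation}
Let $q\ge2$ be an integer, and let $A\subseteq\Gr$ be a finite nonempty set with $|A+A|\le K|A|$. Then (\ref{f:equation}) has at least $K^{-\log q-O(\log^{2/3}q)}|A|^3$ solutions in $A$. In particular, if all solutions are trivial, then
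$$|A+A|\ge|A|^{1+\frac{1-o(1)}{\log q}}\,,$$
where $o(1)\to0$ as $q\to\infty$, uniformly in $A$ and $\Gr$.
\end{theorem}
\begin{proof}
Rewrite the equation as $x+qw=y+qz$. By the Cauchy--Schwarz inequality it has at least $|A|^4/|A+q\cdot A|$ solutions, so the first claim follows from (\ref{f:main}). There are exactly $|A|^2$ trivial solutions. If there are no others, then $|A|\le K^{\log q+O(\log^{2/3}q)}$, and we take $K=|A+A|/|A|$.
\end{proof}

The last exponent is asymptotically sharp. The set $A=\{0,\dots,q-1\}^d$ has only trivial solutions, and
$$|A+A|=(2q-1)^d=|A|^{1+\frac{\log(2-1/q)}{\log q}}\,.$$

\section{Further remarks}

A term linear in $k$ is unavoidable in Theorem \ref{t:main}. If $A$ is a basis of $\Z^n$, then $|A+A|\le n|A|$, while a sum of $k$ nonzero dilates of $A$ has at least $\binom nk$ elements. So no exponent below $k-1$ is admissible. Together with (\ref{f:box}), this suggests that the true exponent is $\log\Lambda+O(k)$.

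The factor $\log k$ in (\ref{f:P1}) has a single source. Lemma \ref{l:absorb} is applied with a power of $k$ copies of $U$ at each binary place, so Lemma \ref{l:growth} has to cover about $\log k$ doublings. This forces $\eta\ll1/\log k$, and the covering cost $K^{O(1/\eta)}$ is paid for each of the $k$ summands.

For a large subset the dependence on the number of summands is only logarithmic. Take $B=A$ in Proposition \ref{p:subset}, with the parameters used for (\ref{f:P1}). We obtain $A_*\subseteq A$ with $|A_*|\ge\frac14K^{-O(\eps^{-2}+\eps^{-1}\log k)}|A|$ such that
$$|\la_1\cdot A_*+\dots+\la_k\cdot A_*|\le K^{(1+\eps)\log\Lambda+O(\eps^{-1}+\log k)}|A|$$
for all $\Lambda\ge1$ and all integers $|\la_i|\le\Lambda$ simultaneously.

\end{document}
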